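\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Orthoscalar representations in arbitrary dimension]{Similarity and indecomposability of orthoscalar representations of quivers in Hilbert spaces of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite-dimensional orthoscalar representation of a quiver is determined up to unitary equivalence by its character and its similarity class, and it is Schur if it has no orthogonal decomposition (King, 1994; Roiter, Kruglyak and Nazarova, 2009).

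We study when these two facts survive in Hilbert spaces of arbitrary dimension. For a rational character of any separated quiver, each holds if and only if the Tits form is nonnegative on the dimensions of the finite-dimensional irreducible representations with that character. They hold for all real characters exactly for Dynkin and extended Dynkin graphs.

For $n$ projections with sum $\lambda I$, $\lambda$ real, they hold if and only if $\lambda^2-n\lambda+n\ge0$. This disproves a hypothesis of Moskaleva and Samo\u{\i}lenko for every $n\geq5$ and gives its exact range of validity.
\end{abstract}

\maketitle

\section*{Introduction}

Orthoscalar representations were introduced by Kruglyak and Roiter \cite{KR} in order to carry Gabriel's theorem over to Hilbert spaces. Roiter, Kruglyak and Nazarova \cite[Theorem 1]{RKN} (see also \cite{KNR}) compared them with linear representations. They proved that similar orthoscalar representations with the same character are unitarily equivalent, and that an irreducible one is linearly indecomposable and even Schur. Their classification for extended Dynkin graphs rests on this theorem. The theorem also follows from King's work on stability \cite{King}; see \cite{WY}. All these results are finite-dimensional.

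Moskaleva and Samo\u{\i}lenko \cite{MS1} conjectured the same for $n$ projections with scalar sum in any Hilbert space: inequivalent irreducible families should give nonisomorphic transitive (that is, Schur) systems of subspaces. They proved this for $n\le4$ \cite{MS1}, and for the isolated values of the sum and some special quintuples \cite{MS2}. For $n\le4$ and for the isolated values all irreducible representations are finite-dimensional, as they are for star-shaped extended Dynkin graphs \cite{Ost}.

Here the restriction on the dimension is removed. We decide whether the theorem of \cite{RKN} remains true for every rational character of every separated quiver (Theorem 1), find the graphs for which it always remains true (Theorem 2), and settle the hypothesis of \cite{MS1} for every value of the sum (Theorem 3). In the positive cases we obtain more, an analogue of the Fuglede--Putnam theorem: every linear morphism intertwines the adjoint operators. These cases include characters that have only infinite-dimensional representations. What remains open is stated in Remark 1.

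\section{On similarity and indecomposability in Hilbert spaces of arbitrary dimension}

Let $Q$ be a finite \emph{separated} quiver: its vertices are divided into even and odd ones, and each arrow $a\colon t_a\to h_a$ goes from an even vertex to an odd one. Multiple arrows are allowed. A representation $T$ consists of Hilbert spaces $T(i)$ and bounded operators $T_a\colon T(t_a)\to T(h_a)$. We regard the $T_a$ as operators on $H=\bigoplus T(i)$. A \emph{family} is a block-diagonal bounded operator $X=(X_i)$, $X_i\colon T(i)\to T'(i)$. Put
$$\partial X=\partial_{T,T'}X=(XT_a-T'_aX)_a .$$
The morphisms of the category $\Rep Q$ are the families with $\partial X=0$. Isomorphic objects are called \emph{similar}, and $T$ is \emph{Schur} if $\End T=\C$. Let $C^*(T)$ be generated by the $T_a$ and the projections onto the $T(i)$. We call $T\neq0$ \emph{irreducible} if this algebra is irreducible, that is, if $T$ has no orthogonal decomposition.

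A \emph{character} is a vector $\chi=(\chi_i)$ with $\chi_i\ge0$. Put $\theta_i=\chi_i$ at odd vertices and $\theta_i=-\chi_i$ at even ones, and let $\theta$ act on $T(i)$ as $\theta_i$. Then $T$ is \emph{orthoscalar} with character $\chi$ if
\begin{equation}\label{os}
\mu(T):=\sum_a[T_a,T_a^*]=\theta .
\end{equation}
For finite-dimensional $V,W$ we write $\theta(V)=\sum\theta_i\dim V(i)$ and $\ip VW=\dim\Hom(V,W)-\dim\Ext(V,W)$. Both depend only on the dimension vectors, and $q(b)=\ip bb$ is the Tits form. The \emph{canonical decomposition} of a dimension vector lists the dimensions of the indecomposable summands of a general representation.

Consider two opposite properties of a character $\chi$.
\begin{itemize}
\item[(F)] Every morphism $X\colon T\to T'$ between orthoscalar representations with character $\chi$ satisfies $XT_a^*=T_a'^*X$ for all $a$.
\item[(N)] For each $m\ge2$ there is a continuum of irreducible orthoscalar representations with character $\chi$, no two unitarily equivalent, which are all similar to one direct sum of $m$ nonzero representations.
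\end{itemize}

\begin{thm}
Let $\chi$ be a rational character. The following statements about the orthoscalar representations of $Q$ with character $\chi$ are equivalent.
\begin{enumerate}
\item Similar representations are unitarily equivalent.
\item Every irreducible representation is indecomposable in $\Rep Q$.
\item Every irreducible representation is Schur.
\item Property {\rm(F)} holds.
\item $q(\dim V)\ge0$ for every finite-dimensional irreducible representation $V$.
\item $q(\gamma)\ge0$ for every summand $\gamma$ in the canonical decomposition of $\chi$, scaled to an integer vector and read as a dimension vector.
\end{enumerate}
If they fail, then all real characters close to $\chi$ have property {\rm(N)}.
\end{thm}

For any real character, (F) implies (a) by polar decomposition and (c) by Schur's lemma, and (c) implies (b). Property (N) contradicts (a), (b) and (c). So we must prove that (e) and (f) are equivalent (Section 2), that (e) implies (F) (Section 3), and that the failure of (e) implies (N) near $\chi$ (Section 4). After multiplying all operators by a scalar we may take $\chi$ integral.

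On Hilbert--Schmidt families, $\partial$ has the adjoint $\partial^*\omega=\sum_a(\omega_aT_a^*-T_a'^*\omega_a)$. These formulas define $L=\partial^*\partial$ on all families. Let $T=T'$ satisfy \eqref{os}. Then $LX=\sum[[X,T_a],T_a^*]=\sum[[X,T_a^*],T_a]$ by the Jacobi identity. Hence
\begin{equation}\label{sym}
L(X^*)=(LX)^*,\qquad \|\partial Y^*\|_2=\|\partial Y\|_2\quad\text{for Hilbert--Schmidt }Y.
\end{equation}
We also have
\begin{equation}\label{exp}
\mu(T+\omega)=\theta+\partial^*\omega+(\partial^*\omega)^*+\sum_a[\omega_a,\omega_a^*].
\end{equation}
These identities hold for any finite quiver, even one with loops.

\begin{lem}\label{trace}
Let $T$ be orthoscalar. If $p$ is the orthogonal projection onto a finite-dimensional subrepresentation $S$, then $\theta(S)=\|\partial p\|_2^2$. In particular, $S$ reduces $T$ if $\theta(S)\le0$. If $S$ is a closed subrepresentation of finite codimension, then $\theta(T/S)\le0$.
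\end{lem}

\begin{proof}
For a family $p$ of finite-rank projections, \eqref{os} gives
$$\Tr p\theta=\sum_a\|pT_a(1-p)\|_2^2-\sum_a\|(1-p)T_ap\|_2^2.$$
Apply this to the projection onto $S$, respectively $S^\perp$.
\end{proof}

Call $T$ \emph{recurrent} if for a total set of vectors $\xi\in H$
$$\inf\{\|\partial f\|_2:\ f=f^*\text{ a family of finite rank},\ f\xi=\xi\}=0 .$$
This is a form of the vanishing of Voiculescu's Hilbert--Schmidt quasicentral modulus; see \cite{Voi} for its interpretation as a capacity. Finite-dimensional representations are recurrent, and so are orthogonal sums of recurrent ones.

\begin{lem}\label{fug}
If all orthoscalar representations with character $\chi$ are recurrent, then $\chi$ has property {\rm(F)}.
\end{lem}

\begin{proof}
Passing to $T\oplus T'$, we may assume $X\in\End T$. For $f,\xi$ as above, $\partial(Xf)=X\partial f$, so $\|[Xf,T_a^*]\|_2\le\|X\|\|\partial f\|_2$ by \eqref{sym}. Since $[X,T_a^*]f=[Xf,T_a^*]-X[f,T_a^*]$, we get $\|[X,T_a^*]\xi\|\le2\|X\|\|\partial f\|_2\|\xi\|$. Hence $[X,T_a^*]$ vanishes on a total set.
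\end{proof}

\section{Dimensions of stable representations}

In this section representations are finite-dimensional, the quiver is any quiver without oriented cycles, and $\theta$ is an integral linear form on dimension vectors. A connected quiver is \emph{wild} if its graph is neither Dynkin nor extended Dynkin. We write $D$ for the linear dual and $\tau$ for the Auslander--Reiten translation, so that
$$D\Ext(Y,X)=\Hom(X,\tau Y)=\Hom(\tau^{-1}X,Y).$$
A representation $E$ is \emph{exceptional} if it is Schur and $\Ext(E,E)=0$. A representation $V$ with $\theta(V)=0$ is \emph{semistable} if $\theta\ge0$ on its subrepresentations. It is \emph{stable} if moreover $V\neq0$ and $\theta>0$ on the proper nonzero ones. We use three groups of known facts.

\begin{itemize}
\item[(K)] \cite{King} The semistable representations form an abelian category closed under extensions. Its simple objects are the stable ones, and these are exactly the representations similar to irreducible solutions of \eqref{os}. If $b$ is the dimension of a stable representation, then a general representation of dimension $b$ is stable. The moduli space, which is Proj of the ring of semi-invariants of weights $m\theta$, $m\ge0$, then has dimension $1-q(b)$.
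\item[(S)] \cite{Kac,Sch} The indecomposable summands of a general representation are Schur and have no extensions with one another. If two representations have no extensions in either direction, a general representation of the total dimension splits with the same two dimensions. The canonical decomposition of $m\alpha$ arises from that of $\alpha$ by repeating $m$ times the summands with $q\ge0$ and multiplying the others by $m$.
\item[(D)] \cite{DW} The semi-invariants in dimension $\alpha$ are spanned by the functions $G\mapsto\det\partial_{G,V}$ with $\ip\alpha V=0$. For $\theta=-\ip\alpha\cdot$, a representation $V$ is semistable if and only if $\partial_{G,V}$ is bijective for some $G$ of some dimension $m\alpha$, $m\geq1$. The dimensions of the semistable representations form a finitely generated monoid.
\end{itemize}

\begin{lem}\label{count}
Let $\theta=-\ip\alpha\cdot$ with $\alpha\ge0$. If $q\ge0$ on all stable representations, then $q\ge0$ on all summands of the canonical decomposition of $\alpha$.
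\end{lem}

\begin{proof}
We first show that there are only finitely many stable dimensions. Suppose that $b=b'+b''$, where $b,b'$ are stable dimensions and $b''\ne0$ is a semistable one. A stable representation has no nonzero maps to or from a smaller semistable one. So the four numbers $\ip b{b'}$, $\ip b{b''}$, $\ip{b'}b$, $\ip{b''}b$ are $\le0$. As $q(b)\ge0$, they all vanish, and $q(b)=0$.

If there were infinitely many stable dimensions, Dickson's lemma would give an infinite increasing chain of them in the monoid of (D). So we could also arrange $q(b')=0$, whence $\ip{b'}{b''}=\ip{b''}{b'}=0$. Fix a semistable $V''$ of dimension $b''$. Among the infinitely many stable $V'$ of dimension $b'$ choose one that is not a stable factor of $V''$. There are no maps, and hence no extensions, between $V'$ and $V''$ in either direction. By (S) a general representation of dimension $b$ decomposes, a contradiction.

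The function $\det\partial_{\cdot,V}$ vanishes unless $V$ is semistable. In that case it is, up to a scalar, the product of the functions of the stable factors of $V$. So the semi-invariants in dimension $m\alpha$ are generated by the spaces $F_b=\operatorname{span}\{\det\partial_{\cdot,V}:\dim V=b\}$, one for each stable dimension $b$. Since row rank equals column rank, $\dim F_b$ is the dimension of the span of the functions $\det\partial_{G,\cdot}$ with $\dim G=m\alpha$. These are semi-invariants of weight $m\theta$ in dimension $b$, so $\dim F_b=O(m)$ by (K).

Rational invariants are quotients of semi-invariants. By Rosenlicht's theorem, the orbit of a general $G$ of dimension $m\alpha$ therefore has codimension $O(m)$. This codimension equals $\dim\Ext(G,G)$. If $\alpha$ had a summand $\gamma$ with $q(\gamma)<0$, it would be at least $-m^2q(\gamma)$ by (S).
\end{proof}

\begin{lem}
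Statements {\rm(e)} and {\rm(f)} of Theorem 1 are equivalent.
\end{lem}

\begin{proof}
For representations $G,V$ of the separated quiver $Q$ put
$$Z(G,V)=\sum_aG_a\otimes V_a\colon\ \bigoplus_{j\text{ even}}G(j)\otimes V(j)\to\bigoplus_{i\text{ odd}}G(i)\otimes V(i).$$
The functions $\det Z(G,\cdot)$ with $\dim G=m\chi$ span the semi-invariants of weight $m\theta$, and (D) holds with $\chi$ and $Z$ in place of $\alpha$ and $\partial$ \cite{DW,DZ}. So the proof of Lemma \ref{count} shows that (e) implies (f).

Assume (f), and let $b$ be a stable dimension with $q(b)<0$. Then all multiples $kb$ are stable dimensions \cite[\S3]{DW2}. By (S), the semi-invariants of weights $m\theta$ in dimension $kb$ lie in the algebra generated by the $\det Z(G,\cdot)$, where $\dim G$ runs over the summands $\gamma$ of $\chi$ for which this matrix is square. A general orbit in dimension $\gamma$ has codimension $1-q(\gamma)\le1$. The rank argument above, with $G$ and $V$ exchanged, shows that these generators span a space of dimension $O(k)$. But the moduli space has dimension $1-k^2q(b)$, a contradiction.
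\end{proof}

Call an exceptional representation $E$ \emph{removable} if $\theta\le0$ on all quotients of $E$ and $\theta>0$ on all nonzero subrepresentations of $\tau E$. Call it \emph{coremovable} if $DE$ is removable for the opposite quiver and $-\theta$. This means that $\theta\ge0$ on subrepresentations of $E$ and $\theta<0$ on nonzero quotients of $\tau^{-1}E$. The next lemma is related to the work of Paquette and Weyman \cite{PW}, who describe the stable representations when $\theta$ comes from one isotropic Schur root.

\begin{lem}\label{remov}
Let the quiver be connected and wild, and let $q\ge0$ on all stable representations. Then there is a removable or a coremovable representation.
\end{lem}

\begin{proof}
a) Suppose that $\theta(I)>0$ for an injective $I$. Among the quotients of $I$ with maximal $\theta$ take one of least dimension. It is injective, and $\theta>0$ on its nonzero subrepresentations. Its indecomposable summands are coremovable.

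Otherwise $\theta=-\ip\alpha\cdot$ with $\alpha_i=-\theta(I_i)\ge0$, where the $I_i$ are the indecomposable injectives. If $\alpha=0$, a simple projective is removable. So let $\alpha\ne0$, and let $G$ be general of dimension $\alpha$.

b) Suppose that $G$ has an exceptional summand $E$. Then $\Ext(G,E)=0$ and $\Hom(G,\tau E)=D\Ext(E,G)=0$. A quotient $W$ of $E$ has $\theta(W)=-\dim\Hom(G,W)\le0$. A nonzero $U\subset\tau E$ has $\theta(U)=\dim\Ext(G,U)\ge\dim\Hom(U,\tau E)>0$. So $E$ is removable.

c) By Lemma \ref{count} there remains the case where $q=0$ on all indecomposable summands of $G$. Let $(G,G')$ be a general pair of representations of dimension $\alpha$. By (S), applied to $2\alpha$, they have no extensions in either direction. They have no nonzero maps either. Indeed, a nonzero map $X\to Y$ between their indecomposable summands would be injective or surjective \cite[Lemma 4.1]{HR}. Then $\Ext(Y,X)=0$ would map onto $\Ext(X,X)$ or $\Ext(Y,Y)$, and both are nonzero.

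Thus $\partial_{G',G}$ and $\partial_{G',\tau G}$ are bijective, so $G$, $\tau G$ and their summands are semistable. Fix an indecomposable summand $N$ of $G$. By (D) and (S),
\begin{equation}\label{rad}
\ip NV=0=\ip V{\tau N}\quad\text{for every semistable }V.
\end{equation}
Let $\Gamma$ be the quiver whose vertices are the isomorphism classes of stable representations, with $e(u,v)=\dim\Ext(u,v)$ arrows from $u$ to $v$.

A sink $E$ of $\Gamma$ is removable. Indeed, $E$ is exceptional and stable, and $\Hom(V,\tau E)=D\Ext(E,V)=0$ for all semistable $V$. Taking $V=G$, we get $\theta(U)=\dim\Ext(G,U)\ge0$ for $U\subset\tau E$. If $\theta(U)=0$, then $U$ is semistable and hence zero. Dually, since $\theta=\ip\cdot{\tau G}$, a source of $\Gamma$ is coremovable.

Suppose that $\Gamma$ has no sinks and no sources. Let $m(u)$ be the multiplicity of $u$ as a stable factor of $N$. By \eqref{rad}, $m(v)=\sum_um(u)e(u,v)$ for all $v$. Summing over $v$, we see that exactly one arrow leaves each vertex of the support of $m$. It ends in the support, and each vertex of the support receives such an arrow. So the support is a union of oriented cycles, with no other outgoing arrows, and $m$ is constant on each cycle. As $N$ is indecomposable, there is only one cycle. Dually, the factors of $\tau N$ form one cycle and have equal multiplicities.

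Since $\Hom(N,\tau N)=D\Ext(N,N)\ne0$, the two cycles meet, and so they coincide. Thus $\dim N$ is an eigenvector of the Coxeter transformation with a positive rational eigenvalue. This transformation is invertible over $\mathbb Z$, so the eigenvalue is $1$. Hence $\dim N$ lies in the radical of $q$. A connected graph with a nonzero nonnegative radical vector is extended Dynkin, a contradiction.
\end{proof}

\section{Perpendicular categories and characters with property (F)}

Call a finite-dimensional hereditary algebra $\Lambda$ \emph{admissible} if a ring epimorphism $\C Q\to\Lambda$ is given under which the finite-dimensional $\Lambda$-modules are closed under extensions. Then $\Hom$, $\Ext$ and $q$ are the same over $\Lambda$ and over $\C Q$. A \emph{$\Lambda$-representation} is an object of $\Rep Q$ on which the action of $\C Q$ extends to an action of $\Lambda$ by bounded operators. Below, $\tau$ and stability refer to $\Lambda$-modules. The next lemma is close in spirit to Crawley-Boevey's localization of deformed preprojective algebras \cite{CB}. The averaging in its proof imitates the Nash-Williams criterion for recurrence of a network.

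\begin{lem}\label{layers}
Let $T$ be an orthoscalar $\Lambda$-representation with a real character. For $\xi\in H$ put $S_{-1}=0$, $S_0=\Lambda\xi$ and $S_{r+1}=S_r+\sum_a\Lambda T_a^*S_r$. Then $S_r/S_{r-1}$ is a quotient of $\tau^{-r}S_0$. If $\theta(S_r)=O(r)$ for each $\xi$, then $T$ is recurrent. This is the case when $\Lambda$ has no wild block.
\end{lem}

\begin{proof}
Put $X=S_r/S_{r-1}$ and $Y=S_{r+1}/S_r$. The $T_a^*$ induce maps $\psi_a\colon X(h_a)\to Y(t_a)$ whose images generate $Y$. By \eqref{os}, $\sum(Y_a\psi_a-\psi_aX_a)=0$. So the functional $\omega\mapsto\sum\Tr\omega_a\psi_a$ vanishes on the image of $\partial_{Y,X}$, that is,
$$\psi\in D\Ext(Y,X)=\Hom(\tau^{-1}X,Y).$$
This identification is natural in $Y$, so the $\psi_a$ take values in the image of the corresponding map $\tau^{-1}X\to Y$. That map is therefore onto. As $\tau^{-1}$ is right exact, the first assertion follows.

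Let $p_r$ be the projection onto $S_r$. Then $(\partial p_r)_a=(p_r-p_{r-1})T_a(p_{r+1}-p_r)$, so the $\partial p_r$ are pairwise orthogonal. Suppose that $\theta(S_r)\le C(r+1)$. Put $h=\sum_{r=0}^R(r+1)^{-1}$ and $f=h^{-1}\sum_{r=0}^R(r+1)^{-1}p_r$. Then $f\xi=\xi$, and Lemma \ref{trace} gives $\|\partial f\|_2^2\le C/h$, which tends to $0$ as $R\to\infty$.

Finally, $\theta(S_r)=\|\partial p_r\|_2^2\le\sum_a\|T_a\|^2\dim_\C(S_r/S_{r-1})$. For Dynkin and extended Dynkin graphs, $\dim_\C\tau^{-r}S_0=O(r)$.
\end{proof}

\begin{lem}\label{ind}
Let $\chi$ be integral, let $\Lambda$ be admissible, and let $q\ge0$ on all stable $\Lambda$-modules. Then every orthoscalar $\Lambda$-representation $T$ with character $\chi$ is recurrent.
\end{lem}

\begin{proof}
We use induction on the number of simple $\Lambda$-modules. By Lemma \ref{layers} we may assume that $\Lambda$ has a wild block, and we apply Lemma \ref{remov} to this block. Passing to dual spaces replaces $Q,\Lambda,\theta$ by $Q^{op},\Lambda^{op},-\theta$ and preserves recurrence. So we may assume that there is a removable module $E$.

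Let $\sigma\colon P^1\to P^0$ be its minimal projective resolution, and let $\Lambda'$ be obtained by universally inverting $\sigma$. By \cite{GL,Sch2}, $\Lambda'$ is admissible and has one simple module fewer than $\Lambda$. Its modules form the category $E^\perp=\{V:\Hom(E,V)=\Ext(E,V)=0\}$.

a) \emph{A stable $\Lambda'$-module $V$ is stable over $\Lambda$.} Let $U\subset V$ be a $\Lambda$-submodule. Then $\Hom(E,U)=0$, so the middle term of the universal extension $0\to U\to\widetilde U\to E^k\to0$ lies in $E^\perp$. The inclusion of $U$ extends to a map $\widetilde U\to V$. Its image $U'$ lies in $E^\perp$, and $U'/U$ is a quotient of $E^k$. Hence $\theta(U)\ge\theta(U')\ge0$. If $\theta(U)=0$, then $U$ is semistable, so $D\Ext(E,U)=\Hom(U,\tau E)=0$. Then $U\in E^\perp$, and $U$ is $0$ or $V$. Thus the induction hypothesis applies to $\Lambda'$.

b) By Lemma \ref{trace}, the image of each morphism $E\to T$ reduces $T$. The closed span of these finite-dimensional images is a recurrent orthogonal summand. Removing it, we may assume that
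$$\sigma_T\colon\Hom(P^0,T)\to\Hom(P^1,T)$$
is injective.

Suppose that this bounded operator is not onto. Then its adjoint is not bounded below. A Hilbert space ultrapower $\widehat T$ of $T$ is again an orthoscalar $\Lambda$-representation, and some nonzero bounded functional on $\Hom(P^1,\widehat T)$ vanishes on the image of $\sigma_{\widehat T}$. Let $\nu$ be the Nakayama functor. Under the identification $D\Hom(P,\widehat T)=\Hom(\widehat T,\nu P)$, this functional becomes a nonzero bounded morphism $\widehat T\to\ker\nu\sigma=\tau E$. Its image has $\theta\le0$ by Lemma \ref{trace}, contrary to the choice of $E$.

So $\sigma_T$ has a bounded inverse. Hence $T$ is a $\Lambda'$-representation and is recurrent by induction.
\end{proof}

Lemma \ref{ind} with $\Lambda=\C Q$, together with (K) and Lemma \ref{fug}, shows that (e) implies (F).

\section{Irreducible orthoscalar representations that are linearly decomposable}

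We say that a solution $T$ of \eqref{os} has a \emph{gap} if $\|\partial Y\|_2\ge c\|Y\|_2$ for some $c>0$ and all Hilbert--Schmidt families $Y$ on $T$. The following observation is standard in the theory of amenable traces. It holds for any finite quiver.

\begin{lem}\label{gap}
If $C^*(T)$ has no tracial state, then $T$ has a gap.
\end{lem}

\begin{proof}
Let $\|Y_n\|_2=1$ and $\|\partial Y_n\|_2\to0$. By \eqref{sym}, $\|[Y_n,x]\|_2\to0$ for all $x\in C^*(T)$. So any limit point of the states $x\mapsto\Tr(xY_nY_n^*)$ is tracial.
\end{proof}

\begin{lem}\label{glue}
Let $T',T''$ be irreducible orthoscalar representations with a real character $\chi$. Suppose that $T'\oplus T''$ has a gap, that $\Hom(T',T'')=0$, and that the cokernel of $\partial_{T'',T'}$ on Hilbert--Schmidt operators has dimension at least $2$. Then $\chi$ has property {\rm(N)}.
\end{lem}

\begin{proof}
Choose orthonormal Hilbert--Schmidt elements $\omega^1,\omega^2\in\ker\partial^*_{T'',T'}$. Let $R$ be an $m\times m$ matrix with distinct eigenvalues and no nontrivial reducing subspace. Put
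$$W_t=\begin{pmatrix}T'\otimes1_m&t\Omega\\0&T''\otimes1_m\end{pmatrix},\qquad\Omega=\omega^1\otimes1_m+\omega^2\otimes R .$$
All $W_t$ with $t\ne0$ are similar, and diagonalizing $R$ splits them into $m$ nonzero summands.

Consider the smooth map $(t,Y)\mapsto\mu(e^YW_te^{-Y})-\theta$, where $t$ is real and both $Y$ and the value are self-adjoint Hilbert--Schmidt families. By \eqref{exp} it is $O(t^2)$ at $Y=0$, and its derivative in $Y$ at the origin is $2L$. This derivative is invertible because of the gap. The implicit function theorem gives a smooth $Y(t)$ with $\|Y(t)\|_2=O(t^2)$ such that $\widetilde W_t=e^{Y(t)}W_te^{-Y(t)}$ is orthoscalar for small $t$.

a) \emph{Inequivalence.} Since $\Hom(T',T'')=0$, every morphism $W_t\to W_s$ preserves the subrepresentation $S=T'\otimes\C^m$. Let $p_t$ be the orthogonal projection onto $e^{Y(t)}S$. A unitary equivalence $\widetilde W_t\to\widetilde W_s$ must carry $p_t$ to $p_s$. As $\|p_t-p_0\|_2=O(t^2)$, we obtain the unitary invariant
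$$\sum_a\|[p_t,(\widetilde W_t)_a]\|_2^2=t^2\|\Omega\|_2^2+O(t^3).$$
It is continuous in $t$, so it takes a continuum of values.

b) \emph{Irreducibility.} Let $t\ne0$, and let $P\in\End\widetilde W_t$ be an orthogonal projection. Then
$$X=e^{-Y(t)}Pe^{Y(t)}=\begin{pmatrix}X'&Z\\0&X''\end{pmatrix}$$
is an idempotent in $\End W_t$, and $X-X^*$ is Hilbert--Schmidt. In particular so is $Z$. The diagonal entry $X'$ is an endomorphism of $T'\otimes\C^m$, so $L(X'-X'^*)=0$ by \eqref{sym}. The gap gives $X'=X'^*$. As $T'$ is irreducible, $X'=1\otimes x'$ for an orthogonal projection $x'$. Likewise $X''=1\otimes x''$. The remaining entry of the equation $\partial X=0$ reads
$$\partial Z=t\,\omega^1\otimes(x''-x')+t\,\omega^2\otimes(Rx''-x'R).$$
The two sides are orthogonal, so both vanish. Then $Z=0$ by the gap, and $x'=x''$ commutes with $R$. Hence $P$ is $0$ or $1$.
\end{proof}

The next proof uses an operator-valued version of the usual local model of a quiver moduli space near a stable point.

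\begin{lem}\label{local}
If statement {\rm(e)} fails for an integral character $\chi$, then all real characters close to $\chi$ have property {\rm(N)}.
\end{lem}

\begin{proof}
a) \emph{Two loops.} Let $v$ be an isometry of $K=\ell^2$ such that $p=1-vv^*$ has infinite rank. Let $u$ be a self-adjoint unitary with $upu=1-p$. The pair $x^0=(v,uv^*)$ satisfies $\mu(x^0)=-p+p=0$. The isometries $v_1=v$ and $v_2=uv$ are words in $x^0_1,x^0_2$, and $v_1v_1^*+v_2v_2^*=1$. So $C^*(x^0)$ has no tracial state. By Lemma \ref{gap}, all pairs $x$ close to $x^0$ satisfy
\begin{equation}\label{loop}
\sum_k\|[z,x_k]\|_2^2\ge c\|z\|_2^2
\end{equation}
for Hilbert--Schmidt $z$, with a fixed $c>0$.

The derivative of $\mu$ at $x^0$ maps onto the self-adjoint part of $B(K)$. To see this, consider $\sum_k([B(K),x_k^0]+[B(K),x_k^{0*}])$. This space contains the commutators with all words in the $x^0_k$ and their adjoints, because $[y,ww']=[yw,w']+[w'y,w]$. Hence for each $y$ it contains
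$$\tfrac12\sum_i[v_i^*,v_iy]=y-\tfrac12\sum_iv_iyv_i^*.$$
Since $\|\sum v_iyv_i^*\|=\|y\|$, these elements exhaust $B(K)$. Now take self-adjoint parts.

b) \emph{Deformation.} Let $V$ be finite-dimensional, irreducible and orthoscalar with character $\chi$, and let $q(\dim V)<0$. Put $\mathfrak g=\bigoplus_i B(V(i))$, and let $\mathfrak g_0$ be its subspace of total trace zero. Write $\partial_V$ and $L_V$ for the operators of $V$, also when they are tensored with an identity map. As $V$ is Schur, $L_V$ is bijective on $\mathfrak g_0$, and $\dim\ker\partial_V^*=1-q(\dim V)\ge2$. Choose orthonormal $\omega^1,\omega^2\in\ker\partial_V^*$. For $x\in B(K)^2$ and self-adjoint $Y\in\mathfrak g_0\otimes B(K)$ put
$$T=V\otimes1+t\,\omega(x)+t^2\partial_VY,\qquad\omega(x)=\omega^1\otimes x_1+\omega^2\otimes x_2 .$$
By \eqref{exp}, $\Phi(t,x,Y)=t^{-2}(\mu(T)-\theta)$ is a polynomial map, and
$$\Phi(0,x,Y)=2L_VY+\mu(\omega(x)).$$
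The partial trace of this expression over $\mathfrak g$ is $\mu(x)$. So $\Phi(0,x^0,Y^0)=0$ for some $Y^0$. By a), the derivative in $(x,Y)$ at this point maps onto the self-adjoint part of $\mathfrak g\otimes B(K)$.

By Graves' theorem, a $C^1$ map of Banach spaces is open at a point where its derivative is onto. Apply this to the map $(t,x,Y)\mapsto(t,\Phi)$. For all small $t$ and all small real vectors $\eta=(\eta_i)$ we can solve $\Phi=\eta$ with $(x,Y)$ close to $(x^0,Y^0)$. Then $\mu(T)=\theta+t^2\eta$. For a fixed small $t\neq0$ this covers all characters close to $\chi$.

The representation $T$ has a gap. Write a Hilbert--Schmidt family as $Z=Z_0+1\otimes z$ with $Z_0\in\mathfrak g_0\otimes B(K)$. Then
$$\partial_{T,T}Z=\partial_VZ_0+t\sum_k\omega^k\otimes[z,x_k]+O(|t|\,\|Z_0\|_2+t^2\|z\|_2).$$
The first two terms are orthogonal. By \eqref{loop} their sum has norm at least $c'(\|Z_0\|_2+|t|\,\|z\|_2)$, which dominates the error for small $t$.

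c) \emph{Irreducibility.} The algebra $M=C^*(V)$ is a full matrix algebra, and $C^*(T)$ contains the matrix units of $M\otimes1$ up to $O(t)$. By the stability of matrix units \cite[\S III.3]{Dav}, we may conjugate $T$ by a unitary family close to $1$ so that $C^*(T)\supset M\otimes1$. Then $C^*(T)=M\otimes C$ for a $C^*$-algebra $C$. Applying an irreducible representation of $C$ makes $T$ irreducible. It keeps the character and keeps $T$ close to $V\otimes1$. It also keeps the gap, which is an inequality in $C^*(T)\otimes_{\min}C^*(T)^{op}$. The gap forces the space to be infinite-dimensional, since $\partial1=0$.

d) By (K) there are two non-similar representations $V',V''$ as in b), of the same dimension. The maps $\partial_{V',V''}$ and $\partial_{V'',V'}$ are injective and have cokernels of dimension $-q(\dim V')>0$. Construct $T',T''$ from them, with the same small $t$ and the same $\eta$. Then $\partial_{T',T''}$ and $\partial_{T'',T'}$ are small perturbations of these maps tensored with the identity. So they are bounded below in both the operator norm and the Hilbert--Schmidt norm, and their Hilbert--Schmidt cokernels are infinite-dimensional. Lemma \ref{glue} applies.
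\end{proof}

This completes the proof of Theorem 1.

\begin{thm}
Let $Q$ be connected. If its graph is a Dynkin or an extended Dynkin graph, then every real character has property {\rm(F)}. Otherwise {\rm(N)} holds on a nonempty open set of characters.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{layers} with $\Lambda=\C Q$ and Lemma \ref{fug}. For a wild graph choose a positive integral $\chi$ with $q(\chi)<0$. By (S), $q(\chi)$ is at least the sum of the values of $q$ on the canonical summands of $\chi$. So (f) fails, and Theorem 1 applies.
\end{proof}

\section{Systems of subspaces whose projections have a scalar sum}

Let $Q$ be the star with an odd centre and $n$ even leaves, and let $\chi=(\lambda;1,\dots,1)$. Its orthoscalar representations correspond to families of orthogonal projections with $P_1+\dots+P_n=\lambda I$, the operators $T_k$ being the inclusions of the ranges. Morphisms are the bounded operators that map each range into the corresponding one. Here $q(\chi)=\lambda^2-n\lambda+n$.

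\begin{thm}
Let $\lambda\ge0$ be real. The character $(\lambda;1,\dots,1)$ has property {\rm(F)} if $\lambda^2-n\lambda+n\ge0$, and property {\rm(N)} if $\lambda^2-n\lambda+n<0$.
\end{thm}

\begin{proof}
For $n\le4$ apply Theorem 2. Let $n\ge5$, and let $\lambda_-<\lambda_+$ be the roots of $\lambda^2-n\lambda+n$. By \cite{KRS}, the set of $\lambda$ admitting nonzero representations consists of $[\lambda_-,\lambda_+]$ and isolated rational points. The two reflection functors of \cite{KRS} replace $\lambda$ by $n-\lambda$ and by $\lambda/(\lambda-1)$. They are bijective on unitary equivalence classes and preserve irreducibility. By \cite[Lemma 1]{MS2} they are also dualities for the morphisms of $\Rep Q$. So they preserve (N). The first one is the passage to orthogonal complements, and it clearly preserves (F).

a) \emph{Isolated points.} If (F) failed at such a point, Theorem 1 would give representations for all nearby $\lambda$. So (F) holds.

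b) \emph{Endpoints.} It suffices to treat $\lambda=\lambda_-\in(1,2)$. Let $x_r$ and $y_r$ be the values of $\theta$ on $\tau^{-r}$ of the projective representations at the centre and at a leaf. Then $x_0=\lambda$ and $y_0=\lambda-1$. The almost split sequences give $x_{r+1}=ny_r-x_r$ and $y_{r+1}=x_{r+1}-y_r$. As $\lambda^2=n(\lambda-1)$,
$$(x_r,y_r)=(\lambda-1)^r(\lambda,\lambda-1).$$
So $\theta$ is positive on nonzero preprojective representations, and $\theta(\tau^{-r}P)$ is bounded in $r$ for each projective $P$. In Lemma \ref{layers} take $\Lambda=\C Q$, and let $P$ be the projective cover of $S_0$. Then $S_r/S_{r-1}$ is a quotient of $\tau^{-r}P$, and the kernel is preprojective. Hence $\theta(S_r/S_{r-1})\le\theta(\tau^{-r}P)$, so $\theta(S_r)=O(r)$. Lemmas \ref{layers} and \ref{fug} give (F).

c) \emph{Reduction of the open interval.} The composite $\lambda\mapsto1+1/(n-1-\lambda)$ of the reflections is an increasing homeomorphism of $(\lambda_-,\lambda_+)$. It has no fixed point there and takes $n-2$ to $2$. So we may assume $2\le\lambda\le n-2$. Adjoining projections equal to $0$ or $I$ reduces this to $n=5$ and $2\le\lambda\le3$. Taking complements, we may assume $\lambda\le5/2$. For $\lambda=2$ and $\lambda=5/2$ we have $q(\chi)<0$, so (f) fails and Theorem 1 applies. For $2<\lambda<5/2$ we construct a pair satisfying Lemma \ref{glue}.

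d) \emph{Five projections.} Put $\varepsilon=\lambda-2$ and $\delta=1-2\varepsilon\in(0,1)$. Fix $s$ with $(1+3\delta)/4<s<1$, and put $r=s-\delta>0$. Consider pairs of Hermitian $2\times2$ matrices $A,B$ such that $P_5=\varepsilon-A-B$ is a projection of rank one, with the following spectra:
$$\begin{array}{c|cccc}
\text{type}&1&2&3&4\\\hline
A&\{-r,r\}&\{-s,s\}&\{-s,r\}&\{-s,r\}\\
B&\{-s,r\}&\{-s,r\}&\{-r,r\}&\{-s,s\}
\end{array}$$
The traces agree, since $\Tr A+\Tr B=-\delta=2\varepsilon-1$. The traceless parts of $A,B,P_5$ must form a triangle in $\mathbb R^3$ with sides $1/2$, $(r+s)/2$, and $r$ or $s$. The strict triangle inequalities hold by the choice of $s$. So an irreducible pair of each type exists, and it can be chosen continuously in $s$.

Take the sum of countably many copies of each of the four pairs. Then $A$ and $B$ have spectrum $\{\pm r,\pm s\}$ with infinite multiplicities. So there are self-adjoint unitaries $J,J'$ with $JAJ=-A$ and $J'BJ'=-B$. The operators
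\begin{equation}\label{five}
P_{1,2}=\tfrac12\big(1+A\pm J\sqrt{1-A^2}\big),\qquad P_{3,4}=\tfrac12\big(1+B\pm J'\sqrt{1-B^2}\big)
\end{equation}
are projections, and $P_1+\dots+P_5=\lambda$. They generate $C^*(A,B,J,J')$, and $C^*(A,B)$ is a sum of four copies of $M_2(\C)$. Pass to an irreducible representation of the former algebra, keeping the notation, and call the result $T'$.

For $s''\neq s$ close to $s$, choose the corresponding pair $A'',B''\in C^*(A,B)$ close to $A,B$. Choose unitaries in $C^*(A,B)$ close to $1$ that carry the eigenspaces of $A$ and $B$ to those of $A''$ and $B''$. Conjugate $J$ and $J'$ by them and apply \eqref{five}. The new projections generate the same algebra. So we get an irreducible $T''$, which we may take close to $T'$ in norm. We check the three hypotheses of Lemma \ref{glue}.

\emph{The gap.} A tracial state on $C^*(T'\oplus T'')$ would give a tracial state $\varphi$ on the algebra of the five projections, since the $T_k$ are isometries. Then $\varphi(A)=\varphi(B)=0$ because of $J$ and $J'$, so $\varphi(P_5)=\varepsilon$. But $P_5$ has rank one in each block $M_2(\C)$, so $\varphi(P_5)=1/2\ne\varepsilon$. Lemma \ref{gap} gives the gap.

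\emph{No morphisms.} Let $X$ be the central component of a nonzero morphism $T'\to T''$, with $\|X\|=1$. After passing to ultrapowers, $N=\ker(1-X^*X)$ is nonzero. For a unit vector $\xi\in N$,
$$\lambda=\sum_k(XP_k\xi,P''_kX\xi)\le\Big(\sum_k\|XP_k\xi\|^2\Big)^{1/2}\Big(\sum_k\|P_k''X\xi\|^2\Big)^{1/2}\le\lambda .$$
Equality gives $P_k\xi\in N$ and $XP_k\xi=P''_kX\xi$. So $A$ and $A''$ have a common eigenvalue. This is false for $s''\ne s$ close to $s$.

\emph{The cokernel.} The operator $\partial_{T'',T'}$ is a small perturbation of $\partial=\partial_{T',T'}$, which is bounded below. So it suffices to show that $\partial$ has an infinite-dimensional cokernel.

Let $H_1$ be the sum of the blocks of type 1 in $T'$. It contains the whole $(-r)$-eigenspace of $A$, and it is infinite-dimensional. Indeed, the eigenvalues $\pm r$ of $A$ have equal multiplicities. If $H_1$ were finite-dimensional, types 3 and 4 would therefore be absent, and the spectrum of $B$ would not be symmetric.

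Let $y_0$ be a skew-adjoint operator of finite rank supported on the $r$-eigenspace of $A$ in $H_1$. It commutes with $P_1+P_2$. So $\omega=(y_0T_1',y_0T_2',0,0,0)$ satisfies $\partial^*\omega+(\partial^*\omega)^*=0$. We claim that $\omega=\partial Y$ with Hilbert--Schmidt $Y$ forces $y_0=0$. This gives the required infinite dimension.

By \eqref{sym}, $L(Y+Y^*)=0$, so $Y$ is skew-adjoint by the gap. Let $y$ be its central component. Then $y$ commutes with $P_3,P_4,P_5$, and hence with $A,B,J'$. Also $y-y_0$ commutes with $P_1,P_2$, and hence with $J$. An eigenspace of $y$ for a nonzero eigenvalue is a finite sum of blocks, on which $\Tr B=0$ because of $J'$. It therefore contains only blocks of types 3 and 4. So $y$ vanishes on $H_1$. If $\xi\in H_1$ and $A\xi=r\xi$, then $J\xi$ lies in the $(-r)$-eigenspace, where both $y$ and $y_0$ vanish. Thus
$$-Jy_0\xi=J(y-y_0)\xi=(y-y_0)J\xi=0,$$
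and $y_0=0$.
\end{proof}

\begin{rem}
For $n\ge5$ the numbers $\lambda_\pm$ are irrational, so all nonzero representations with these sums are infinite-dimensional. Thus (F) can hold where the finite-dimensional theorem says nothing. At irrational points of $(\lambda_-,\lambda_+)$ statement (e) holds vacuously while (F) fails, so rationality cannot be dropped from Theorem 1.

We do not obtain a criterion for every irrational character of a general wild quiver. Theorems 1 and 3 suggest that (F) holds exactly when a general orbit in dimension $\lfloor m\chi\rfloor$ has codimension $o(m^2)$ as $m\to\infty$. We leave this as a conjecture.
\end{rem}

\end{document}
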